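\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bx}{\operatorname{box}}

\begin{document}
\title{Polychromatic Coloring of $t$-Subsets\\ with respect to Orthants and Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polychromatic Coloring of $t$-Subsets}
\institute{}
\maketitle

\begin{abstract}
Consider the regions obtained by intersecting translates of $h$ given halfspaces. Ackerman, Keszegh and P\'alv\"olgyi proved that for $t\ge2$ the $t$-subsets of any finite point set can be $k$-colored so that every such region with at least $k^{2^{h-1}}+t-1$ points contains $t$-subsets of all colors.

We show that for pairs the best possible exponent of $k$ is $\beta^{h+o(h)}$, where $\beta=(27/4)^{1/4}\approx1.612$. For $t\ge3$ we show that $O(k^{1/(t-2)})$ points suffice for every fixed $h$, and that $1/(t-2)$ is the smallest exponent that works for all $h$. For pairs and axis-parallel boxes in $\R^d$ we prove that the known exponent $2^{d-1}$ is optimal up to a factor of $O(\sqrt d)$. We also disprove the suggested extension of their theorem to Delaunay-hyperedges.
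\end{abstract}

\section{Introduction}

Ramsey's theorem tells us that, however the $t$-subsets of a sufficiently large set are $k$-colored, some $m$-subset sees only one color. The situation changes if the ground set consists of points and only those subsets count that are cut out by simple geometric regions. One may then even ask for a \emph{polychromatic} coloring, in which each region with at least $m$ points sees all $k$ colors, with $m$ independent of the number of points.

For a family $\HH$ of halfspaces in $\R^d$, an \emph{$\HH$-region} is a finite intersection of translates of members of $\HH$. Axis-parallel boxes and the homothets of a convex polytope are examples. Let $m(k,t,h)$ be the least $m$ such that, for every $d$, every family $\HH$ of $h$ halfspaces in $\R^d$ and every finite $S\subset\R^d$, the $t$-subsets of $S$ have a $k$-coloring in which each $\HH$-region with at least $m$ points of $S$ contains $t$-subsets of all $k$ colors. Ackerman, Keszegh and P\'alv\"olgyi~\cite[Theorem~1]{AKP} showed that this number exists for $t\ge2$, and their proof gives
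\begin{equation}\label{eq:old}
m(k,t,h)\le k^{2^{h-1}}+t-1 .
\end{equation}

We study the true exponent of $k$. In all bounds on $m(k,t,h)$ below, $t$ and $h$ are fixed and $k$ tends to infinity. Put
\[
\beta=(27/4)^{1/4}=1.6118\ldots,\qquad \alpha_t(N)=\sum_{i=1}^N (t-1)^{-i}.
\]
Thus $\alpha_2(N)=N$, while $\alpha_t(N)=\bigl(1-(t-1)^{-N}\bigr)/(t-2)$ for $t\ge3$.

\begin{theorem}\label{thm:upper}
For every $h\ge1$ there is an integer $N=O(\beta^h/\sqrt h)$ such that for every $t\ge2$ and some $C=C(t,h)$,
\[
m(k,t,h)=O\bigl(k^{\alpha_t(N)}\log^C k\bigr).
\]
In particular, $m(k,t,h)=O(k^{1/(t-2)})$ for all $t\ge 3$ and all $h$.
\end{theorem}

For pairs the base $\beta$ cannot be improved.

\begin{theorem}\label{thm:pairs}
For every sufficiently large $h$ we have $m(k,2,h)=\Omega(k^{\lambda})$, where $\lambda=\beta^{\,h-O(\sqrt h\log h)}$.
\end{theorem}

So both the lower and the upper limit of $\log m(k,2,h)/\log k$, as $k\to\infty$, are of the form $\beta^{h+o(h)}$. For larger subsets there is also a lower bound of the same shape as the upper bound.

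\begin{theorem}\label{thm:subsets}
For all $t\ge2$ and $h\ge4$ we have $m(k,t,h)=\Omega(k^{\alpha_t(L)})$ with a positive integer $L=L(t,h)$ which, for fixed $t$, grows exponentially in $h$.
\end{theorem}

Hence for fixed $t\ge3$ the exponent of $k$ is $\frac1{t-2}-2^{-2^{\Theta(h)}}$.

The bound~\eqref{eq:old} is deduced in~\cite{AKP} from the same bound for axis-parallel boxes in $\R^h$. For pairs, that route cannot give a base smaller than $2$.

\begin{theorem}\label{thm:box}
Fix $d\ge2$ and let $L=\binom{d}{\lfloor d/2\rfloor}$. For every large $k$ there is a finite set in $\R^{d+8}$ such that, in every $k$-coloring of its pairs, some axis-parallel box with $\Omega(k^{L/2})$ points misses a color.
\end{theorem}

A \emph{$t$-Delaunay-hyperedge} is a $t$-subset that is itself cut out by a region. The authors of~\cite{AKP} expected their theorem to remain true if only these $t$-subsets are colored. This fails already for \emph{orthants} $\{x: x_c\le w_c\text{ for all }c\}$ in $\R^4$, even if we merely want to see two colors in the regions that contain many $t$-Delaunay-hyperedges.

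\begin{theorem}\label{thm:delaunay}
For all positive integers $k$, $t$ and $m\ge t$ there is a finite set in $\R^4$ with the following property. In every $k$-coloring of its $t$-Delaunay-hyperedges with respect to orthants, some orthant contains exactly $m$ points and exactly $m-t+1$ such hyperedges, all of one color.
\end{theorem}

\paragraph{Organization.}
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} by a greedy coloring. In Section~\ref{sec:local} we show that for lower bounds it is enough to defeat colorings given by a local rule, and we deduce Theorems~\ref{thm:subsets} and~\ref{thm:delaunay}. Section~\ref{sec:pairs} contains the proofs of Theorems~\ref{thm:pairs} and~\ref{thm:box}.

\subsection{Related work}

Most of the literature concerns $t=1$; see the survey~\cite{survey}. In that case the threshold is polynomial in $k$ for three halfspaces~\cite{CKMU}, and it does not exist for four, as axis-parallel rectangles show~\cite{CPST}.

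Colorings of $t$-subsets were studied further by Biniaz et al.~\cite{Bin}, who obtained bounds exponential in $k$ for balls and for shrinkable hypergraphs of bounded VC-dimension, and nearly optimal bounds for grid points. Recently Smorodinsky~\cite{Smo} proved the bound $O(k^{1/(t-1)})$ for pseudo-disks in the plane, and $O(k^{1/(t-v)})$ for shrinkable hypergraphs of VC-dimension at most $v<t$. The latter gives $m(k,t,h)=O(k^{1/(t-h)})$ for $t>h$. Theorem~\ref{thm:upper} replaces $t-h$ by $t-2$. We know of no earlier improvement of~\eqref{eq:old} for fixed $t$ and general $h$, and of no earlier lower bound with an exponent larger than the $1/t$ that follows from $\binom mt\ge k$.

The passage to coordinates and the use of monotone sequences come from~\cite{AKP}. Letting a smaller subset take charge of coloring a $t$-subset is an idea present in both~\cite{AKP} and~\cite{Smo}. Other borrowed ideas are credited where they are used.

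\section{Coloring $t$-subsets with respect to orthants}\label{sec:upper}

As in~\cite{AKP}, use the $h$ linear forms defining $\HH$ as coordinates. Then $S$ becomes a multiset in $\R^h$, and the subsets cut out by $\HH$-regions are cut out by orthants. They still are after a small perturbation into \emph{general position}, meaning that no two points agree in any coordinate. Conversely, orthants are $\HH$-regions. So $m(k,t,h)$ is exactly the threshold for orthants in $\R^h$, and it is nondecreasing in $h$.

In this section $S\subset\R^h$ is in general position and $k\ge 2$. A \emph{hyperedge} is a nonempty intersection of $S$ with an orthant. For nonempty $X\subseteq S$ let $\tp(X)$ be the coordinatewise maximum of $X$, let $\cl(X)=\{x\in S:x\le\tp(X)\}$ be the smallest hyperedge containing $X$, and let $\bx(X)$ be the smallest closed axis-parallel box containing $X$. Write $[h]=\{1,\dots,h\}$. The \emph{direction} of an ordered pair $(p,q)$ is $\{c\in[h]:q_c>p_c\}$. A set is a \emph{$U$-antichain} if none of its points exceeds another one in all coordinates of $U\subseteq[h]$.

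We need two known results.

\begin{theorem}[B\'ar\'any and Lehel~\cite{BL}]\label{thm:BL}
For every $h$ there is $r=r(h)$ such that each finite $V\subset\R^h$ has a subset $V'$ with $|V'|\le r$ and $V\subseteq\bigcup_{p,q\in V'}\bx(\{p,q\})$.
\end{theorem}

\begin{theorem}[Frankl~\cite{Fra}, Kalai~\cite{Kal}]\label{thm:skew}
Let $A_1,B_1,\dots,A_n,B_n$ be sets with $|A_i|\le a$, $|B_i|\le b$ and $A_i\cap B_i=\emptyset$ for all $i$. If $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $n\le\binom{a+b}a$.
\end{theorem}

Theorem~\ref{thm:BL} will serve to dominate every point of $V$ in half of any given set of coordinates. Its connection with majority domination appears in~\cite{ABKKW}. We also use a routine positive-fraction form of the Erd\H os--Szekeres theorem.

\begin{lemma}\label{lem:ES}
Let $R\ge1$, $Q=R^{2^{h-1}}+1$, $\ell=4hQ$ and $\delta=1/(2\ell^h)$. Every $Y\subseteq S$ with $|Y|\ge\ell$ has disjoint subsets $Y_0,\dots,Y_R$, each of size at least $\delta|Y|$, such that all pairs in all the sets $Y_a\times Y_b$ with $a<b$ have the same direction.
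\end{lemma}

\begin{proof}
Let $n=|Y|$. Along each coordinate cut $Y$ into $\ell$ slabs of at most $2n/\ell$ points. This defines $\ell^h$ cells. Call a cell heavy if it has at least $\delta n$ points; the heavy cells contain more than $n/2$ points. The slabs through fewer than $Q$ cells contain fewer than $2hQn/\ell=n/2$ points. So we can greedily choose $Q$ heavy cells, no two in a common slab. Order them by the first coordinate and apply the Erd\H os--Szekeres theorem~\cite{ES} to each other coordinate. This leaves $R+1$ cells that are monotone in every coordinate.\qed
\end{proof}

\subsection{The coloring}

A pair $e$ \emph{owns} a $t$-subset $T$ if $e\subseteq T\subseteq\bx(e)$. A $t$-subset has at most one owner, namely its two extreme points in the first coordinate. We process the pairs $e$ in increasing lexicographic order of $\tp(e)$, breaking ties arbitrarily, and each pair colors the subsets it owns. Subsets without an owner are colored arbitrarily at the end and are ignored from now on.

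At the turn of $e$, call a color \emph{present} in a set if an already colored $t$-subset of that set has this color. Let $M(e)$ be the set of colors not present in $\cl(e)$. If $M(e)=\emptyset$, then $e$ uses arbitrary colors. Otherwise call a hyperedge $F\supseteq e$ \emph{poor} if fewer than $|M(e)|/(2r)$ colors of $M(e)$ are present in $F$, where $r=r(h)$. Apply Theorem~\ref{thm:BL} to the tops of the poor hyperedges, and call the at most $r$ selected hyperedges the \emph{witnesses} of $e$. Let $A(e)$ consist of the colors of $M(e)$ that are present in no witness. Then
\[
|A(e)|\ge|M(e)|/2 .
\]
The pair $e$ colors the subsets it owns with colors from $A(e)$, using as many different colors as possible.

\subsection{Hyperedges that miss a color}

Put $R=\lceil2r\ln k\rceil+2$, take $\delta$ from Lemma~\ref{lem:ES}, and let $\kappa=2^hk\,(t/\delta)^{t-1}$. Note that $\kappa/k$ is bounded by a polynomial in $\log k$.

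\begin{lemma}\label{lem:step}
Let $E$ be a hyperedge that misses a color, and let $Y\subseteq E$ satisfy $|Y|^{t-1}\ge\kappa$. Then there are sets $U\subseteq J\subseteq[h]$ such that
\begin{enumerate}
\item[(a)] $J$ is the direction of a pair of points of $Y$;
\item[(b)] $|U|\le|J|/2+1$, and either $1\le|J|\le h/2$ or $J=[h]$;
\item[(c)] $Y$ contains a $U$-antichain of size at least $|Y|^{t-1}/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|Y|$, so that $\delta n\ge t$. Take $Y_0,\dots,Y_R$ from Lemma~\ref{lem:ES} and let $J$ be their direction. Reversing the sequence complements $J$, so we may assume that $1\le|J|\le h/2$ or $J=[h]$.

Fix $x\in Y_0$ and put $E_a=\cl(\{x\}\cup Y_a)$ for $a\in[R]$. Outside $J$ the top of $E_a$ agrees with $x$, and on $J$ it increases with $a$. Hence $E_1\subseteq\dots\subseteq E_R\subseteq E$. Let $M_a$ be the set of colors missing from $E_a$ after all pairs are processed. We have $M_R\ne\emptyset$ and $(1-\frac1{2r})^{R-1}k<1$, so for some $a\in[R-1]$,
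\[
|M_{a+1}|>\bigl(1-\tfrac1{2r}\bigr)|M_a| .
\]

Let $p\in Y_{a+1}$ and $e=\{x,p\}$. Then $E_a\subseteq\cl(e)\subseteq E_{a+1}$. Since $\tp(E_a)\le\tp(e)$ with strict inequality on $J$, every pair in $E_a$ is processed before $e$. Therefore $M_{a+1}\subseteq M(e)\subseteq M_a$, and
\begin{equation}\label{eq:poor}
|M(e)\setminus M_{a+1}|<|M(e)|/(2r).
\end{equation}
This has two consequences.

First, $A(e)$ contains a color of $M_{a+1}$, which $e$ cannot have used. So the subsets owned by $e$ received pairwise different colors. As $Y_1\subseteq\bx(e)$, the pair $e$ used at least $\binom{|Y_1|}{t-2}\ge(\delta n/t)^{t-2}$ colors.

Second, $E_{a+1}$ was poor at the turn of $e$. So its top lies in the box spanned by the tops of two witnesses. One of these, say $F$, satisfies $\tp(F)_c\ge\tp(E_{a+1})_c$ for at least half of the coordinates $c\in J$. Let $U(p)$ consist of the other coordinates of $J$ together with $\min J$. Then $|U(p)|\le|J|/2+1$.

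Suppose that $p$ exceeds some $p'\in Y_{a+1}$ in all coordinates of $U(p)$, and let $e'=\{x,p'\}$. The tops of $e'$ and $e$ first differ in the coordinate $\min J$, so $e'$ is processed before $e$. Moreover, $\tp(e')\le\tp(F)$: on $U(p)$ and outside $J$ this holds because $\tp(e')$ is at most $\tp(e)$ there, and on $J\setminus U(p)$ it holds because $e'\subseteq E_{a+1}$. Thus every color used by $e'$ was present in the witness $F$, and $e$ used none of them.

It follows that for every set $U$ and color $\gamma$, the points $p\in Y_{a+1}$ for which $U(p)=U$ and $\{x,p\}$ used $\gamma$ form a $U$-antichain. One of these at most $2^hk$ antichains has size at least $\delta n(\delta n/t)^{t-2}/(2^hk)\ge n^{t-1}/\kappa$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
With $u_w=\lfloor w/2\rfloor+1$, define
\[
N=2+\sum_{w=1}^{\lfloor h/2\rfloor}\binom{h-w+u_w}{u_w}.
\]
Suppose that a hyperedge $E$ with $|E|\ge\kappa^{\alpha_t(N)}$ misses a color. Since $(t-1)\alpha_t(i)-1=\alpha_t(i-1)$, we can apply Lemma~\ref{lem:step} $N$ times, first to $E$ and then always to the antichain just obtained. Let $U_i\subseteq J_i$ be the sets given by the $i$th application.

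For $i<j$ the set $J_j$ is the direction of a pair inside a $U_i$-antichain, so $U_i$ meets $[h]\setminus J_j$. In particular, $J_j=[h]$ is possible only for $j=1$. By Theorem~\ref{thm:skew}, applied to the pairs $(U_i,[h]\setminus J_i)$, at most $\binom{h-w+u_w}{u_w}$ indices $i$ have $|J_i|=w$. So there are at most $N-1$ indices, a contradiction. Hence $m(k,t,h)\le\lceil\kappa^{\alpha_t(N)}\rceil$.

Finally, $N\le2+2\sum_{0\le i\le h/4}\binom{h-i+1}{i+1}$. The ratio of consecutive terms of this sum is $\frac{(h-2i)(h-2i-1)}{(i+2)(h-i+1)}\ge\frac43-o(1)$. So the sum has the order of its last term, which is $O(\beta^h/\sqrt h)$ by Stirling's formula.\qed
\end{proof}

\section{Coloring $t$-subsets by local rules}\label{sec:local}

A \emph{configuration} is a finite set $A\subset\R^g\times\R^d$ in general position, where $g\ge1$ and $d\ge0$. We call the first $g$ coordinates \emph{auxiliary} and the last $d$ \emph{main}. The \emph{view} of a nonempty $T\subseteq A$ is
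\[
V_A(T)=\{x\in A: x_c\le\tp(T)_c\text{ for every auxiliary coordinate }c\}.
\]
The \emph{type} of $T$ is the class of the pair $(V_A(T),T)$ under bijections that preserve all $g+d$ coordinate orders.

\subsection{Reduction to colorings of types}

At the cost of doubling the auxiliary coordinates, we can force the color of a subset to depend only on its type.

\begin{lemma}\label{lem:local}
For all $g,d,t,k,n$ there is a finite $S\subset\R^{2g}\times\R^d$ with the following property. For every $k$-coloring of the $t$-subsets of $S$ there is a map $\chi$ from types to $[k]$ such that every configuration $A$ with $|A|\le n$ has an injection $\iota:A\to S$ for which
\begin{enumerate}
\item[(a)] for each $t$-subset $T\subseteq A$, the color of $\iota(T)$ is the value of $\chi$ on the type of $T$;
\item[(b)] $\iota$ preserves the main orders, and it carries the $c$th auxiliary order to the orders in both coordinates $2c-1$ and $2c$;
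\item[(c)] $\iota(A)$ is the intersection of $S$ with an orthant.
\end{enumerate}
\end{lemma}

The set $S$ will be a subset of a product of trees, in the spirit of the construction of Pach and Tardos~\cite{PT} for $t=1$. We find it with the following theorem. It is usually stated for copies of a single substructure, and the form below follows by iteration.

\begin{theorem}[Ne\v set\v ril and R\"odl~\cite{NR}, Abramson and Harrington~\cite{AH}]\label{thm:NR}
For every finite linearly ordered structure $B$ in a finite relational language and every $r$, there is a finite linearly ordered structure $C$ in this language with the following property. For every $r$-coloring of the subsets of $C$ there is an induced copy of $B$ in which subsets that induce isomorphic substructures have the same color.
\end{theorem}

\begin{proof}[of Lemma~\ref{lem:local}]
Let $M$ be large in terms of the parameters and let $G=[M]^{g+d}$. Our language has a relation $P_x$ of arity $x_1+\dots+x_g$ for every $x\in G$. For $X\subseteq G$ define a structure $B_X$ on a lexicographically ordered copy of $[g]\times[M]$, which we regard as $g$ rows of length $M$. For $x\in G$ let $B_X|x$ be the increasing tuple formed by the first $x_c$ elements of row $c$, for all $c\in[g]$. In $B_X$ the relation $P_x$ holds on the single tuple $B_X|x$ if $x\in X$, and nowhere if $x\notin X$. Let $B$ be an ordered disjoint union of all the $B_X$, and take $C$ from Theorem~\ref{thm:NR} with $r=(k+1)^{\binom{|G|}t}$.

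Consider two lexicographic orders on the words of length at most $M$ over the alphabet $C$, one using the order of $C$ and one using its reverse. In both, a word precedes its extensions. Then $u$ is a prefix of $w$ if and only if the rank of $u$ is at most that of $w$ in both orders.

For each $x\in G$ and each increasing tuple $u$ satisfying $P_x$ in $C$, we put a point $s(x,u)$ in $S$. To define it, cut $u$ into consecutive words $u^1,\dots,u^g$ of lengths $x_1,\dots,x_g$. The coordinates $2c-1$ and $2c$ of $s(x,u)$ are the two ranks of $u^c$, and its last $d$ coordinates are those of $x$. These points are distinct.

Now let the $t$-subsets of $S$ be $k$-colored. We give each $W\subseteq C$ a label that has one entry for each $t$-subset $T\subseteq G$. Let $b=\tp(T)$. If $|W|=b_1+\dots+b_g$, list $W$ increasingly, cut it into words of lengths $b_1,\dots,b_g$, and for $x\in T$ let $u_x$ be the concatenation of their prefixes of lengths $x_1,\dots,x_g$. The entry is the color of $\{s(x,u_x):x\in T\}$ if all these points exist. In all other cases it is $0$. Identify $B$ with a copy given by Theorem~\ref{thm:NR} for this labeling.

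For $x\in X\subseteq G$ put $\iota_X(x)=s(x,B_X|x)$. This map satisfies~(b). It also satisfies~(c). Indeed, bound the first $2g$ coordinates by the ranks of the rows of $B_X$. A point $s(x,u)$ obeys these bounds if and only if $u=B_X|x$, and then $x\in X$ because the copy is induced.

For a $t$-subset $T\subseteq X$, the color of $\iota_X(T)$ is the entry for $T$ in the label of $B_X|\tp(T)$. Up to isomorphism, the substructure induced on this set is determined by $T$ and $V_X(T)$. So the color of $\iota_X(T)$ is a function $\chi_0(V_X(T),T)$, with no further dependence on $X$.

A pair $(V,T)$ with $V\subseteq G$ in general position is determined by its type and by the $g+d$ projections of $V$, which are $|V|$-subsets of $[M]$. Apply the product Ramsey theorem~\cite[Section~5.1]{GRS} once for each type with at most $n$ points. For large $M$ we get $n$-sets $Z_1,\dots,Z_{g+d}\subseteq[M]$ such that $\chi_0(V,T)$ depends only on the type when $V\subseteq\prod_c Z_c$ is in general position. This defines $\chi$, which we extend arbitrarily to larger types. Every configuration with at most $n$ points has an isomorphic copy $X\subseteq\prod_c Z_c$, and $\iota_X$ is the required map.\qed
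\end{proof}

\begin{proof}[of Theorem~\ref{thm:delaunay}]
Take $S$ from Lemma~\ref{lem:local} with $g=2$, $d=0$ and $n=m$. Extend the given coloring to all $t$-subsets and let $A=\{(i,-i):i\in[m]\}$. By~(b) and~(c), the $t$-Delaunay-hyperedges inside the hyperedge $\iota(A)$ are exactly the images of the sets of $t$ consecutive points of $A$. These sets all have the same type.\qed
\end{proof}

\subsection{Configurations with few types}

We use lexicographic products of monotone sequences, which are the standard extremal examples for Erd\H os--Szekeres type problems on boxes (compare~\cite{AFK}).

\begin{proof}[of Theorem~\ref{thm:subsets}]
Let $g=\lfloor h/2\rfloor$ and $d=0$. Choose $J_1,\dots,J_L\subseteq[g]$ so that any at most $t$ of them, each possibly replaced by its complement, have a common element. This is possible for $L=1$, and random sets work whenever $(2L)^t(1-2^{-t})^g<1$. So $L$ can be taken exponential in $h$.

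Let $A=[s_1]\times\dots\times[s_L]$. Realize $A$ in $\R^g$ by lexicographic orders, so that $(a,b)$ has direction $J_i$ whenever $a$ and $b$ first differ in position $i$ and $a_i<b_i$. Let $1\le|T|\le t$ and $x\in A\setminus T$. We claim that $x\in V_A(T)$ if and only if, for some $i$, there are $a,b\in T$ that agree with $x$ before position $i$ and satisfy $a_i<x_i<b_i$.

If such $a,b$ exist, then $x$ is below $b$ on $J_i$ and below $a$ elsewhere. Otherwise, group the members of $T$ by the position $i$ where they first differ from $x$. All members of a group are on the same side of $x_i$, so $x$ exceeds the whole group either on $J_i$ or on its complement. There are at most $t$ groups, so in some coordinate $x$ exceeds all of $T$. This proves the claim.

Put $n_i=s_i\cdots s_L$ and $n_{L+1}=1$. We show by induction on $u$, for $2\le u\le t$, that the $u$-subsets whose members first disagree in position $i$ have $O(s_in_i^{u-2})$ types. Here the constants depend on $t$ and $L$. This statement implies that the $u$-subsets whose members agree in the first $i$ positions have $O(n_{i+1}^{u-1})$ types, which by the claim is also true for $u=1$.

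For the induction step, let $T'$ and $T''$ consist of the members of $T$ with the smallest and the largest $i$th entry, respectively. By the claim, $V_A(T)$ consists of $V_A(T')$, $V_A(T'')$, and all points that share the first $i-1$ entries of $T$ and have $i$th entry strictly between these two extremes. So the type of $T$ is determined by the difference of the extremes, the types of $T'$ and $T''$, and the places of the other members among the at most $n_i$ intermediate points. For given $|T'|$ and $|T''|$, the number of possibilities is
\[
O\bigl(s_i\,n_{i+1}^{|T'|-1}\,n_{i+1}^{|T''|-1}\,n_i^{u-|T'|-|T''|}\bigr)=O(s_in_i^{u-2}).
\]

Now take $s_i=\lfloor z^{(t-1)^{-(L+1-i)}}\rfloor$ for a real $z\ge1$. Since $(t-1)^{-j}+(t-2)\alpha_t(j)=1$ for all $j$, we have $s_in_i^{t-2}\le z$ for all $i$. If $z$ is a small constant multiple of $k$, then the $t$-subsets of $A$ have fewer than $k$ types, while $|A|=\Omega(k^{\alpha_t(L)})$. Lemma~\ref{lem:local} gives a set in $\R^{2g}$ in which, for every $k$-coloring, some hyperedge of size $|A|$ misses a color.\qed
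\end{proof}

\section{Coloring pairs: lower bounds for orthants and boxes}\label{sec:pairs}

The last proof doubles every coordinate, so for pairs it cannot give an exponent beyond $2^{h/2}$. We now double only four coordinates. We build the lexicographic product in the main coordinates, one factor at a time. At each step we add points that lie outside the final orthant and make the colors of the new pairs agree.

\subsection{A long sequence of directions}

Call a sequence $J_1,\dots,J_L\subseteq[d]$ \emph{admissible} if for each $i$ there are partitions $[d]\setminus J_i=U_i\cup D_i$ and $J_i=U_i'\cup D_i'$ such that, for all $j<i$, the set $J_j$ meets both $U_i$ and $D_i$, and its complement meets both $U_i'$ and $D_i'$.

\begin{lemma}\label{lem:sets}
For large $d$ there is an admissible sequence of length $\beta^{\,d-O(\sqrt d\log d)}$.
\end{lemma}

This is a Sperner capacity statement. The second half of the proof follows the method of Gargano, K\"orner and Vaccaro~\cite{GKV}.

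\begin{proof}
Let $n=4\lceil\sqrt d/4\rceil$. Call a family of subsets of $[n]$ \emph{good} if the complement of each member has a partition into two parts, both of which meet every other member.

There are $\binom{3n/4}{n/4}$ tilings of $[n]$ by $n/2$ single cells and $n/4$ dominoes. Keep those with the most frequent sum of domino positions, and let $\F$ be the family of their sets of single cells. A tiling is determined by this set, so $|\F|\ge\beta^n/n^{O(1)}$. To see that $\F$ is good, split the complement of a member into the left cells and the right cells of its dominoes. Suppose that all its left cells are covered by dominoes of a second retained tiling. No two left cells are adjacent, so this matches the dominoes of the two tilings bijectively, each being either fixed or shifted one step to the left. As the sums of positions agree, the tilings coincide. The argument for right cells is symmetric.

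We define a directed multigraph, with loops allowed, on the permutations of $[n]$. For an $(n/2)$-set $I$, there are as many permutations $\pi$ with $I\in\pi(\F)$ as permutations $\rho$ with $[n]\setminus I\in\rho(\F)$. Match them arbitrarily, and for each matched pair draw an edge $\pi\to\rho$ labeled $I$. The edges leaving a vertex have $|\F|$ distinct labels, which form a good family. The edges entering a vertex have distinct labels, whose complements form a good family. So each edge gets a partition of the complement of its label from its tail, and a partition of its label from its head.

Let $\ell=\lfloor d/n\rfloor$. At least $|\F|^\ell/n!=\beta^{\,d-O(\sqrt d\log d)}$ walks of length $\ell$ have a common start and a common end. For each of them, concatenate the labels into a subset $J_i$ of $[n\ell]$, and concatenate the partitions in the same way. Add the remaining $d-n\ell$ coordinates to $U_i$. At the first step where two walks $i\ne j$ differ, they leave the same vertex, so $J_j$ meets $U_i$ and $D_i$. At the last step where they differ, they enter the same vertex, so the complement of $J_j$ meets $U_i'$ and $D_i'$.\qed
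\end{proof}

\subsection{Coloring pairs with respect to orthants}\label{sec:orth}

From now on $g=4$ and the auxiliary coordinates have the form $(y_1,y_2,-y_1,-y_2)$. Write $p\preceq q$ if $p$ is at most $q$ in both $y_1$ and $y_2$. For $p\prec q$ the view of $\{p,q\}$ is the interval $[p,q]=\{x:p\preceq x\preceq q\}$. Directions will refer to the main coordinates only, which we index by $[d]$.

We assume that all main coordinates are nonzero and keep track of their signs. Thus a configuration is described by $2+d$ linear orders, where each main order has an additional mark $0$. We identify isomorphic configurations, and inclusions between configurations respect orders and signs. Types, as before, do not record signs. Configurations that agree on a common part can be \emph{amalgamated} over it, by extending each of the orders to their union.

The \emph{core} of a configuration consists of its points whose main coordinates are all negative. A \emph{block} is a configuration $H$ whose core is a chain $p_1\prec\dots\prec p_n$ with $H=[p_1,p_n]$.

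Fix $J\subseteq[d]$, put $K=[d]\setminus J$, and fix partitions $K=U\cup D$ and $J=U'\cup D'$. A block is \emph{compatible} if, for all core points $p\prec q$, the direction of $(p,q)$ meets $U$ and $D$, and its complement meets $U'$ and $D'$. The \emph{future} of a point $p$ in a configuration is the isomorphism class of $\{x:x\succeq p\}$ with all its orders, but with signs recorded only in the coordinates of $J$. The \emph{past} of $p$ is defined likewise from $\{x:x\preceq p\}$, with signs recorded only in $K$.

The next lemma is proved by color focusing, as in the usual proof of van der Waerden's theorem.

\begin{lemma}\label{lem:focus}
Let $H$ be a compatible block with core $p_1\prec\dots\prec p_n$, and let all futures and all pasts be colored with $r$ colors. Then there is a configuration $X\supseteq H$, of size bounded in terms of $|H|$ and $r$, such that
\begin{enumerate}
\item[(a)] $X$ has the same core as $H$, and the interval $[p_1,p_n]$ of $X$ is $H$;
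\item[(b)] the futures of $p_1,\dots,p_n$ in $X$ all have the same color, and so do their pasts.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the futures first. Let $H_j=\{x\in H:x\succeq p_j\}$. A \emph{$j$-extension} is a configuration containing $H_j$ in which every additional point $x$ is outside the core and satisfies $x\succ p_j$ and $x\not\preceq p_n$. Its \emph{root} is $p_j$. It is \emph{$\gamma$-ready} if the futures of $p_{j+1},\dots,p_n$ in it have color $\gamma$. For each $\gamma\in[r]$ we maintain a $\gamma$-ready $j(\gamma)$-extension $X^\gamma$, starting with $j(\gamma)=n$ and $X^\gamma=\{p_n\}$.

In one round, take disjoint copies of $X^1,\dots,X^r$ and identify their roots into a single point $z$. Order the union as follows, keeping the orders within each copy.
\begin{itemize}
\item In $y_1$ put $z$ first, followed by the rest of $X^1,\dots,X^r$ in this order. In $y_2$ put $z$ first, followed by the rest of $X^r,\dots,X^1$. So non-root points of different copies are incomparable under $\preceq$.
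\item In a coordinate of $J$, amalgamate the orders over $z$ and $0$.
\item In a coordinate $c\in K$, let $I^\gamma_c$ be the set of points of $X^\gamma$ strictly between $z$ and $0$. First put the points below $z$ from all copies, and then $z$. Next put $I^1_c,\dots,I^r_c$ if $c\in U$, and $I^r_c,\dots,I^1_c$ if $c\in D$. Last put the points that were positive in coordinate $c$ in their copies.
\end{itemize}
We have not yet placed $0$ in the coordinates of $K$. Let $Z^\gamma$ be the configuration obtained by placing it directly after the (possibly empty) segment $I^\gamma_c$, for each $c\in K$. Then $Z^\gamma\supseteq X^\gamma$.

Let $x\ne z$ belong to a copy $X^\eta$ with $\eta\ne\gamma$. We check that $x$ is outside the core of $Z^\gamma$. If $x$ had a positive main coordinate in $X^\eta$, then this coordinate is still positive. Otherwise $x$ is a core point of $X^\eta$, and by compatibility it lies in $I^\eta_c$ for some $c\in U$ and in $I^\eta_{c'}$ for some $c'\in D$. In $Z^\gamma$ it is then positive in $c$ if $\eta>\gamma$, and in $c'$ if $\eta<\gamma$.

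Together with the choice of the orders in $y_1$ and $y_2$, this shows that $Z^\gamma$ is a $\gamma$-ready $j(\gamma)$-extension for every $\gamma$. The future of $z$ is the same in $Z^1,\dots,Z^r$, since it does not record signs in $K$. Let $\gamma$ be its color and let $j=j(\gamma)$. In $Z^\gamma$ the futures of all of $p_j,\dots,p_n$ have color $\gamma$. If $j=1$, we stop and put $X^+=Z^\gamma$. Otherwise we replace $X^\gamma$ by an amalgam of $Z^\gamma$ and $H_{j-1}$ over $H_j$. No point of $H_{j-1}\setminus H_j$ is $\succeq p_j$, so this is a $\gamma$-ready $(j-1)$-extension. The other extensions are kept as they were before the round. The process stops within $rn$ rounds, which bounds $|X^+|$.

Reversing $\preceq$ and exchanging $(J,U',D')$ with $(K,U,D)$, we obtain $X^-\supseteq H$ in which the pasts of $p_1,\dots,p_n$ have the same color. Its additional points are outside the core and none of them is $\succeq p_1$. Let $X$ be an amalgam of $X^+$ and $X^-$ over $H$. Then~(a) holds, the futures of the core points are as in $X^+$, and their pasts are as in $X^-$.\qed
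\end{proof}

\begin{lemma}\label{lem:product}
Let $\chi$ be a $k$-coloring of types, let $H$ be a compatible block with $n$ core points, and let $s\ge1$. There is a block, of size bounded in terms of $|H|,k,s,d$, whose core consists of $n$-sets $C_1\prec\dots\prec C_s$ such that
\begin{enumerate}
\item[(a)] each pair inside a set $C_a$ has the type of a pair of core points of $H$;
\item[(b)] for each $a<b$, the pairs in $C_a\times C_b$ have direction $J$ and all have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{concatenation} of configurations $X_1,\dots,X_s$ on their disjoint union as follows. In $y_1$ and $y_2$ list them in the order $X_1,\dots,X_s$. In a main coordinate $c$, let $N_a$ and $P_a$ be the negative and the positive part of $X_a$, and use the order
\begin{align*}
N_1<\dots<N_s<0<P_s<\dots<P_1&\qquad\text{if }c\in J,\\
N_s<\dots<N_1<0<P_1<\dots<P_s&\qquad\text{if }c\in K.
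\end{align*}
The core of the concatenation is the union of the cores.

Let $p\in X_a$ and $q\in X_b$ be core points with $a<b$. Then $(p,q)$ has direction $J$. Its view consists of the points $\succeq p$ in $X_a$, all of $X_{a+1},\dots,X_{b-1}$, and the points $\preceq q$ in $X_b$. For $c\in J$ no point of this view lies between $N_b$ and $P_b$, so the signs in $X_b$ are not needed to determine its order. For $c\in K$ the same is true of the signs in $X_a$. Hence the type of $\{p,q\}$ is determined by the future $f$ of $p$ in $X_a$, the configurations $X_{a+1},\dots,X_{b-1}$, and the past $\pi$ of $q$ in $X_b$. Write $\chi(f;X_{a+1},\dots,X_{b-1};\pi)$ for its color, with an arbitrary value for arguments that do not arise in this way.

Define $\nu_1,\dots,\nu_s$ successively. Let $W_b$ be the finite set of tuples $(f;X_{a+1},\dots,X_{b-1})$ with $a<b$, in which $f$ is a future with at most $\nu_a$ points and each $X_i$ is a configuration with at most $\nu_i$ points. Let $\nu_b$ be the size bound of Lemma~\ref{lem:focus} for $H$ and $r=k^{ns+|W_b|}$. These numbers do not depend on $\chi$.

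Now choose $X_s,X_{s-1},\dots,X_1$ in this order. To choose $X_b$, apply Lemma~\ref{lem:focus} to $H$ with the following colorings. A past $\pi$ is colored by the list of the values $\chi(w;\pi)$ for $w\in W_b$. A future $f$ is colored by the list of the values $\chi(f;X_{b+1},\dots,X_{b'-1};\pi_q)$, where $b'>b$, the point $q$ runs through the core of the already chosen $X_{b'}$, and $\pi_q$ is its past there.

Concatenate $X_1,\dots,X_s$ and let $C_a$ be the core of $X_a$. For $a<b$, the color of $(p,q)\in C_a\times C_b$ does not depend on $q$ by the choice of $X_b$, and it does not depend on $p$ by the choice of $X_a$. This gives~(b), and~(a) follows from Lemma~\ref{lem:focus}(a). To get a block, delete the points outside the interval between the first and the last core point. This changes the type of no pair of core points.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pairs}]
Let $d=h-8$, take $J_1,\dots,J_L$ from Lemma~\ref{lem:sets}, and let $s=\lfloor\sqrt{k/L}\rfloor$. Consider any $k$-coloring $\chi$ of types. Start with a one-point block and apply Lemma~\ref{lem:product} for $J=J_1,\dots,J_L$ in turn. Before step $i$, each pair of core points $p\prec q$ has one of the directions $J_1,\dots,J_{i-1}$, so the block is compatible by admissibility. Each step multiplies the size of the core by $s$ and adds at most $\binom s2$ colors to its pairs. We end with a block $H$ whose core has $s^L$ points and sees at most $L\binom s2<k$ colors. Moreover, $|H|$ is at most some number $n$ that does not depend on $\chi$.

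Take $S\subset\R^{8+d}$ from Lemma~\ref{lem:local} for this $n$. A $k$-coloring of the pairs of $S$ gives a map $\chi$, hence a block $H$ and an injection $\iota:H\to S$. Each point outside the core of $H$ exceeds the whole core in some main coordinate. By Lemma~\ref{lem:local}(b) and~(c), the image of the core is therefore cut out of $S$ by an orthant. It misses a color, so $m(k,2,h)>s^L=\Omega(k^{L/2})$.\qed
\end{proof}

\subsection{Coloring pairs with respect to boxes}

For boxes, upper and lower sides can play the roles of $U$ and $D$.

\begin{proof}[of Theorem~\ref{thm:box}]
We make the following changes in Section~\ref{sec:orth}. Each main order has two marks $-1<1$, which divide it into a low, a middle and a high part. The core consists of the points that are in the middle part of every main order. Futures record the mark $1$ in the coordinates of $J$ and the mark $-1$ in those of $K$. Pasts record the other marks. A block is compatible if, for all core points $p\prec q$, the point $q$ is above $p$ in some coordinate of $K$ and below $p$ in some coordinate of $J$. Reversing $\preceq$ and exchanging $J$ with $K$ again preserves compatibility and exchanges futures with pasts.

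In Lemma~\ref{lem:focus}, order each coordinate of $K$ as was done for $U$, with $1$ in the role of $0$, amalgamating the points below $z$ over the mark $-1$. Order each coordinate of $J$ as the mirror image of what was done for $D$, with $-1$ in the role of $0$, amalgamating the points above $z$ over the mark $1$. Points outside the core of their copy stay outside the core. A core point $x\ne z$ of $X^\eta$ is high in $Z^\gamma$ in a coordinate of $K$ if $\eta>\gamma$, and low in a coordinate of $J$ if $\eta<\gamma$. Only unrecorded marks depend on $\gamma$, so the future of $z$ does not, and the rest of that proof is unchanged.

In Lemma~\ref{lem:product}, for a coordinate of $J$ list the low parts of $X_s,\dots,X_1$, then $-1$, the middle parts of $X_1,\dots,X_s$, then $1$, and the high parts of $X_s,\dots,X_1$. For a coordinate of $K$ reverse all three lists of indices. Consider the view of core points $p\in X_a$ and $q\in X_b$ with $a<b$. In a coordinate of $J$, no point of the view separates the low and middle parts of $X_a$, or the middle and high parts of $X_b$. In a coordinate of $K$ the same holds with $a$ and $b$ exchanged. So the type is again determined by the future of $p$, the configurations in between and the past of $q$, and the rest of that proof is unchanged as well.

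Now let $J_1,\dots,J_L$ be all the $\lfloor d/2\rfloor$-subsets of $[d]$. None contains another, which gives compatibility at every step. The final core is cut out of its block by a box in the main coordinates. As before, Lemma~\ref{lem:local} yields a box in $\R^{d+8}$ with $\lfloor\sqrt{k/L}\rfloor^L$ points that misses a color.\qed
\end{proof}

\section{Discussion}

Our results determine how the exponent of $k$ behaves as $h$ grows, but not its exact value for a given $h$. For pairs and small $h$, Theorem~\ref{thm:upper} need not improve~\eqref{eq:old}. For example, Theorem~\ref{thm:subsets} gives $m(k,2,4)=\Omega(k)$, and we do not know whether this is tight. For boxes in $\R^d$ a factor of order $\sqrt d$ remains between the bounds on the exponent. We made no attempt to optimize the constants, so the growth in $h$ for a fixed number of colors is a separate question.

Theorem~\ref{thm:delaunay} uses four halfspaces with linearly independent normals. It does not settle the question of~\cite{AKP} on coloring Delaunay-edges with respect to axis-parallel rectangles in the plane.

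\end{document}
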